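# The Johnson bound is exact for most lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact maximum size of a binary constant-weight code, for every fixed weight and distance and all large lengths satisfying an explicit condition. In design language, the packing number $D(n,k,t)$ then equals the nested-floor Johnson bound. For each $t$, the proportion of lengths covered tends to $1$ as $k\to\infty$. We prove the same for covering numbers and the Schönheim bound. For $t\ge4$, exact values for large $n$ were previously available only through Steiner systems. We also find the second-order term for nonbinary codes of weight $k$ in the $\ell_1$-metric, for all even distances $4\le d\le 2k-6$.

## 1. Introduction

Let $A_q(n,d,k)$ be the largest number of vectors in $\{0,\dots,q-1\}^n$ with coordinate sum $k$ and pairwise $\ell_1$-distance at least $d$. Distances are even, so write $d=2(k-t+1)$. Throughout, $k>t\ge2$.

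Wei, Chen and Zhang [17] determined $A_3(n,2k-2,k)$ for large $n$, which is the case $t=2$, and asked about smaller distances. The exact problem for smaller distances is open already for $q=2$.

The number $A_2(n,d,k)$ is the *packing number* $D=D(n,k,t)$: the largest number of $k$-subsets of $[n]$ covering each $t$-set at most once. The *covering number* $C=C(n,k,t)$ is the least number of $k$-subsets covering each $t$-set at least once. Put $J_t=L_t=1$ and
$$J_i=\Big\lfloor \frac{n-i}{k-i}J_{i+1}\Big\rfloor,\qquad L_i=\Big\lceil \frac{n-i}{k-i}L_{i+1}\Big\rceil\qquad(0\le i<t).$$
The bounds of Johnson [10] and Schönheim [16] are $D\le J:=J_0$ and $C\ge L:=L_0$.

### Previous results

Fix $k,t$ and let $n$ be large.

- Rödl [15] proved $D\sim J$ and $C\sim L$. Glock, Kühn, Lo and Osthus [6] obtained $D=J-O(n^{t-1})$.
- Keevash [12] proved that a Steiner system exists, so that $D=J=L=C$, when none of the fractions above needs rounding.
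- The case $t=2$ is settled; see [2, 3] and the discussion in [8].
- For $t=3$, the number $D(n,4,3)$ is known [1]. Javadi, Poorhadi and Fallah [9] obtained $D=J$ for $n\not\equiv2\pmod{k-2}$, and bounds for the other $n$. (Their equality needs an exception; see Remark 9.)

For $t\ge4$, the only exact values for large $n$ that we know of come from Steiner systems, directly or by simple changes such as deleting a point. These account for a vanishing proportion of lengths as $k$ grows.

### New results

Define the *remainders*
$$r_i=(n-i)J_{i+1}-(k-i)J_i,\qquad \bar r_i=(k-i)L_i-(n-i)L_{i+1}.$$
They lie in $[0,k-i)$ and depend only on $n$ modulo $P=k(k-1)\cdots(k-t+1)$, as shown in Section 6. Call a sequence of nonnegative integers **$m$-good** if every nonzero term that is immediately followed by a zero is at least $m$.

**Theorem 1.** For each $t$ there is $m=m(t)$ such that the following hold for all $k>t$ and $n\ge n_0(k,t)$.

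(a) If $r_{t-1}\neq0$ and $(r_0,\dots,r_{t-1})$ is $m$-good, then $D(n,k,t)=J$.

(b) If $(\bar r_0,\dots,\bar r_{t-1})$ is $m$-good, then $C(n,k,t)=L$.

(c) If $r_{t-1}=0$ and $s$ is the largest index with $r_s\ne0$, then $J-D(n,k,t)=\Theta(n^s)$. In particular, $D<J$.

(d) In all cases, $J-D$ and $C-L$ are $O(n^{t-2})$.

Part (a) applies whenever $r_1,\dots,r_{t-1}$ are all nonzero, whatever the value of $m$. Such lengths exist for every $k>t$: if $n\equiv k+r\pmod P$ with $1\le r\le k-t$, then every $r_i$ equals $r$. As another example,
$$A_2(n,4,5)=\Big\lfloor\frac n5\Big\lfloor\frac{n-1}4\Big\lfloor\frac{n-2}3\Big\lfloor\frac{n-3}2\Big\rfloor\Big\rfloor\Big\rfloor\Big\rfloor\quad\text{for all large } n\equiv0\pmod 6,$$
because there $r_3=r_2=1$ and $r_1$ is odd.

Since $m$ does not depend on $k$, Theorem 1 covers most lengths.

**Theorem 2.** Fix $t$. Let $\delta(k)$ and $\bar\delta(k)$ be the upper densities of $\{n:D\ne J\}$ and $\{n:C\neq L\}$. Both are $O_t(k^{-2/t})$. As $k\to\infty$ along a set of integers of density one,
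$$\delta(k)=\frac{1+o(1)}k,\qquad \bar\delta(k)\le k^{-2+o(1)}.$$

For larger alphabets, exact results are known for weights $3$ and $4$ [4] and for $q=3$, $t=2$ [17]. The alphabet does not affect the leading term of $A_q$. We determine the first term that it does affect.

**Theorem 3.** For fixed $q\ge3$ and $k>t\ge4$,
$$A_q(n,2(k-t+1),k)=\frac{\binom nt+(k-1)\binom n{t-1}}{\binom kt}+o(n^{t-1}).$$

### Method

As in [2, 9, 17], we prescribe the uncovered sets and decompose what remains. We build the uncovered sets from the bottom up, choosing the deficiencies of points, then of pairs, and so on. Each level solves a decomposition problem posed by the level below, and the divisibility conditions hold automatically.

The hard case is a run of zero remainders, where the intermediate hypergraphs are sparse. We cross such a run in one step (Proposition 7). This uses octahedra and signed designs, which go back to [7, 18]. It also uses the idea of thin generating families from [12, 5].

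## 2. Tools

An *$s$-function* is an integer-valued function $f$ on the $s$-subsets of a ground set, by default $[n]$. It is *simple* if its values are $0$ and $1$. A $0$-function is just an integer.

The *degree* of a set $I$ is $f[I]=\sum_{S\supseteq I}f(S)$. Let $\partial f$ be the $(s-1)$-function $S\mapsto f[S]$. Then
$$(\partial f)[I]=(s-|I|)\,f[I].\tag{1}$$
For $f\ge0$, put $\Delta(f)=\max\partial f$.

Let $K_W^s$ be the indicator of the $s$-subsets of $W$, and let $K^s=K^s_{[n]}$. An *$\ell$-decomposition* of $f$ expresses $f$ as a sum of cliques $K^s_Q$ with $|Q|=\ell$. Call $f$ *$\ell$-divisible* if $\binom{\ell-|I|}{s-|I|}$ divides $f[I]$ whenever $|I|\le s$.

We use four known results. In (F2)–(F4), $\ell>s\ge1$ and $b$ are fixed and $n$ is large.

**(F1)** [7, 18] On at least $\ell+s$ points, every $\ell$-divisible $s$-function is an integer combination of $\ell$-cliques. In particular, on at least $2s+1$ points, $f=\partial g$ has an integer solution if $s+1-|I|$ divides $f[I]$ for all $|I|\le s$.

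**(F2)** [6, Theorem 1.1, in its well-separated form in Section 9] Let $R$ be a simple $s$-function and $O$ a simple $(s+1)$-function, with $\Delta(R),\Delta(O)\le b$. If $K^s-R$ is $\ell$-divisible, then it has an $\ell$-decomposition in which no clique contains an edge of $O$.

**(F3)** [6, Theorem 1.2] There is a simple $R$ with $\Delta(R)=O(1)$ such that $K^s-R$ has an $\ell$-decomposition.

**(F4)** [6, Theorem 1.6] Let $\mathcal V$ be a fixed finite set of integers larger than $s$. Suppose that $\gcd_{v\in\mathcal V}\binom{v-i}{s-i}$ divides $\binom{n-i}{s-i}$ for each $i<s$. Then $K^s$ decomposes into cliques with sizes in $\mathcal V$.

The first lemma is a standard greedy argument.

**Lemma 4.** Fix $\ell>s\geq1$ and $b$, and let $n$ be large. Let $H,X\ge0$ be $s$-functions with $\Delta(H),\Delta(X)\le b$. There is a simple $R$, vanishing on the support of $H+X$, such that $\Delta(R)=O(1)$ and $H+R$ is a sum of $H[\emptyset]$ distinct $\ell$-cliques.

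*Proof.* We extend the edges $e$ of $H$, counted with multiplicity, one at a time to $\ell$-sets $Q_e$. Put $b_0=0$ and $b_j=2^{\ell+1}\ell(b+b_{j-1})$.

The *load* of a set $S$ is the number of processed $e$ with $S\subseteq Q_e$ and $S\not\subseteq e$. A $j$-set with $1\le j<s$ is *blocked* if its load is $b_jn^{s-1-j}$. An $s$-set is blocked if it is in the support of $H+X$ or lies in an earlier $Q_e$. We require every blocked subset of the new $Q_e$ to lie in $e$.

While this rule is followed, each $j$-set with $j<s$ lies in at most $(b+b_j)n^{s-1-j}$ chosen cliques. Hence, for $1\le j<s$, a $(j-1)$-set lies in at most $\ell(b+b_{j-1})n/b_j=n/2^{\ell+1}$ blocked $j$-sets. An $(s-1)$-set lies in $O(1)$ blocked $s$-sets. So we can build $Q_e$ point by point, with at most $n/2$ points forbidden each time. Take $R=\sum_eK^s_{Q_e}-H$. ∎

**Lemma 5.** Fix $\ell>s\ge1$, $\mu\ge1$ and $b$, and let $n$ be large. If $H\ge0$, $\Delta(H)\le b$ and $\mu K^s+H$ is $\ell$-divisible, then $\mu K^s+H$ has an $\ell$-decomposition into distinct cliques.

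*Proof.* Take $R_0$ from (F3). Apply Lemma 4 to $H'=H+(\mu-1)R_0$ to obtain $R$. Then
$$\mu K^s+H=(H'+R)+(\mu-1)(K^s-R_0)+(K^s-R).$$
The last term is $\ell$-divisible because all the others are. Start with the cliques of $H'+R$, and decompose the remaining $\mu$ simple functions in turn by (F2). Each time, let $O$ consist of the $(s+1)$-subsets of the cliques already chosen, so that $\Delta(O)\le \ell(\mu+b)$. ∎

**Lemma 6.** Fix $k>t>s\ge0$ and $v_0\geq k$. For large $n$ there is a family $\mathcal B$ of subsets of $[n]$ such that:

1. every $s$-set lies in exactly one member of $\mathcal B$;
2. each $B\in\mathcal B$ has $v_0\le|B|=O(1)$ and $|B|\equiv n\pmod{(k!)^3}$;
3. the function $T=K^t-\sum_{B\in\mathcal B}K_B^t$ satisfies $k!\mid T[I]$ whenever $|I|\le s$.

*Proof.* Fix the residue class of $n$ modulo $(k!)^3$. For $s=0$, take one set of a suitable size. Otherwise choose a finite set $\mathcal V$ of integers $v\ge v_0$ in the class, such that each $\gcd_v\binom{v-i}{s-i}$ is the same over $\mathcal V$ as over all such integers. Since $n$ is one of those integers, (F4) gives properties 1 and 2.

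If $|S|=s$ and $S\subseteq B$, then $T[S]=\binom{n-s}{t-s}-\binom{|B|-s}{t-s}$ is divisible by $(k!)^2$. For $|I|=i\le s$ we have $\binom{t-i}{s-i}T[I]=\sum_{S\supseteq I,\,|S|=s}T[S]$. This gives property 3. ∎

## 3. Crossing a run of zero remainders

Fix $0\le s<u\le t$. A *chain* is a sequence $(h_{s+1},\dots,h_u)$, where $h_j$ is a $j$-function and
$$\partial h_{j+1}=(k-j)h_j\qquad(s<j<u).$$
Its *base* is $\partial h_{s+1}$. For $i\le s<j\le u$, put
$$\pi_j=\prod_{l=s+1}^{j-1}(k-l),\qquad \theta_{i,j}=\pi_j\,\frac{(s-i)!}{(j-i)!}.$$

By (1), a chain with base $G$ has $h_j[I]=\theta_{|I|,j}G[I]$. Call an $s$-function $G$ *admissible* if $\theta_{|I|,j}G[I]$ is an integer whenever $|I|\le s<j\le u$. Equivalently, $d_{|I|}$ divides $G[I]$, where $d_i$ is the least common denominator of $\theta_{i,s+1},\dots,\theta_{i,u}$. Each $d_i$ divides $t!$.

**Proposition 7.** There is $m=m(t)$ with the following property. Fix $k>t$, $\mu\ge m$ and $b$, and let $n$ be large. Let $G=\mu K^s+H$ be admissible, where $H\ge0$ and $\Delta(H)\le b$ (and $H=0$ if $s=0$). Then $G$ is the base of a chain of nonnegative functions.

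*Proof.* The constants $v,c_1,\dots,c_5$ below depend only on $t$, and not on $k$, $\mu$ or $b$.

For a set $A$ with $|A|\ge u$, the functions $\pi_j\,(|A|-j)!\,K_A^j$ form a chain. We call it the *uniform chain* on $A$. Its base is $(|A|-s)!\,K_A^s$.

**Step 1: small signed pieces.** For $0\le i\le s$, consider all finitely supported $(s-i)$-functions $Y$ such that $d_{i+|I|}$ divides $Y[I]$ whenever $|I|\le s-i$. Their totals $Y[\emptyset]$ form a nonzero subgroup $\gamma_i\mathbb Z$. Choose one such function $Y_i$ with total $\gamma_i$.

Given $t$, there are finitely many tuples $(s,d_0,\dots,d_s)$. So the $Y_i$ can be taken from a finite list depending only on $t$, all on a ground set $[v]$ with $v\ge2t$.

We claim that there are $(j-i)$-functions $y_j=y_{i,j}$ on $[v]$, for $s<j\le u$, and an integer $c_1$, such that
$$\partial y_{s+1}=Y_i,\qquad\partial y_{j+1}=(k-j)y_j,\qquad \max|y_j|\le c_1\pi_j.\tag{2}$$
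The first equation is solvable by (F1), because $\theta_{e,s+1}=1/(s+1-e)$. Suppose that $y_j$ has been found, with $j<u$, and let $e=i+|I|\le j$. Repeated use of (1) gives
$$\frac{(k-j)\,y_j[I]}{j+1-e}=\begin{cases}\theta_{e,j+1}Y_i[I]&\text{if }e\le s,\\[2pt] \binom{k-e}{j+1-e}y_e(I)&\text{if }e>s.\end{cases}$$
Both are integers, so (F1) gives $y_{j+1}$.

The image of $\partial$ on $[v]$ is a free abelian group. We may therefore always solve these equations with a fixed linear right inverse of $\partial$, whose norm is bounded in terms of $t$. This gives the bound in (2).

**Step 2: local octahedra.** Call $E=\{x_1<\dots<x_i\}\subseteq[n]$ *standard* if $i\le s$ and $x_l\ge2l$ for all $l$. For such $E$, choose distinct points $x_l'\notin E$ with $x_l-2l<x_l'<x_l$. This can be done greedily, since at most $2l-2$ of the $2l-1$ candidates are unavailable.

A *face* of $E$ consists of one point from each pair $\{x_l,x_l'\}$. Let $O_E$ be the $i$-function that equals $(-1)^a$ on each face with $a$ primed points, and vanishes elsewhere. Thus $O_\emptyset=1$, and $O_E[I]=0$ unless $I$ is a face.

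For $i\ge1$, the $O_E$ with $|E|=i$ form a $\mathbb Z$-basis of the $i$-functions in $\ker\partial$. Indeed, order the standard $i$-sets by their sums. The matrix $(O_E(F))$ indexed by these sets is then unitriangular. By the ballot theorem its size is $\binom ni-\binom n{i-1}$. This is the dimension of $\ker\partial$, since $\partial$ is surjective over $\mathbb Q$ by (F1).

**Step 3: a thin family.** Take a prime $p\in[n/4,n/2]$. For a standard $E$ of size $i\ge1$, let $\phi_E\in\mathbb F_p[z]$ have degree less than $i$ and satisfy $\phi_E(l)=x_l$ for $1\le l\le i$. Represent its values in $[p]$.

For each $z=i+1,\dots,i+v$, choose a point of $[\phi_E(z),\phi_E(z)+v+2t]$. Make these points distinct from each other and from all $x_l,x_l'$. They form a $v$-set $W_E$. Let $W_\emptyset$ be any $v$-set.

Let $\mathcal F$ be the multiset of all sets $F\cup W_E$, where $E$ is standard and $F$ is a face of $E$. Then
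$$\text{each $s$-set lies in at most $c_2$ members of }\mathcal F.\tag{3}$$
To see this, note that the points of $F\cup W_E$ have distinct positions $z\in[i+v]$. The point in position $z$ is congruent to $\phi_E(z)$ plus an offset of size $O_t(1)$. Any $i$ of the points, together with their positions and offsets, determine $\phi_E$ by interpolation. In turn, $\phi_E$ leaves at most $4^i$ choices for $E$.

**Step 4: a signed solution.** Let $|E|=i$. Given a function $y$ on the subsets of $[v]$ of some size, copy it to $W_E$. Define $O_E*y$ by $(O_E*y)(F\cup S)=O_E(F)y(S)$ for faces $F$ and $S\subseteq W_E$, and by zero elsewhere.

Degrees factor in the same way: $(O_E*y)[F\cup I]=O_E(F)y[I]$ for faces $F$ and $I\subseteq W_E$, and all other degrees vanish. It follows that:

- $O_E*Y_i$ is admissible;
- its degrees vanish on sets of size less than $i$, and equal $\gamma_iO_E$ on $i$-sets;
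- $h^E=(O_E*y_{i,j})_{s<j\le u}$ is a chain with base $O_E*Y_i$.

We claim that there are integers $\lambda_E$ with
$$G=\sum_E\lambda_E\,O_E*Y_{|E|}.\tag{4}$$
Suppose that $G'$ is admissible and has zero degree on all sets of size less than $i$. The link of an $i$-set $I$, namely $S\mapsto G'(I\cup S)$ for $S$ disjoint from $I$, is one of the functions considered in Step 1. So $I\mapsto G'[I]/\gamma_i$ is an integer $i$-function. If $i\geq 1$, it lies in $\ker\partial$.

By Step 2, this function is an integer combination of the $O_E$ with $|E|=i$. Subtracting the same combination of the $O_E*Y_i$ from $G'$ also kills the degrees of all $i$-sets. Starting from $G$ and doing this for $i=0,\dots,s$ proves (4).

**Step 5: a nonnegative solution modulo $M=(t!)^2$.** Reduce each $\lambda_E$ modulo $M$ to $\lambda_E'\in[0,M)$, and put
$$h=\sum_E\lambda'_Eh^E+Mc_1\sum_{A\in\mathcal F}(\text{uniform chain on }A).$$
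Every set in the support of $h^E$ lies in some $F\cup W_E$, so (2) shows that $h$ is nonnegative. By (3) and (4), its base $G_1$ satisfies $0\le G_1\le c_3$ and $G_1\equiv G\pmod M$.

**Step 6: the rest.** Put $G_2=(G-G_1)/M$. It suffices to find a $u$-decomposition of $t!\,G_2$. For we can then add to $h$ the uniform chain on each clique, taken $t!/(u-s)!$ times, and the resulting base is $G$.

If $s=0$, the decomposition exists as soon as $\mu\ge c_3$. So let $s\geq 1$ and put $\mu'=\lfloor(\mu-c_3)/M\rfloor$. We can write
$$G_2=\mu'K^s+Z+H',\qquad 0\le Z\le c_3+1,\quad 0\le H'\le H.$$

By Lemma 5, $(2t)!\,K^s$ has a $2t$-decomposition $\mathcal D$. Assign each $s$-set to one member of $\mathcal D$ containing it. This splits $Z$ as $\sum_{A\in\mathcal D}Z_A$, with $Z_A$ supported inside $A$.

By (F1), $t!\,Z_A$ is an integer combination of $u$-cliques in $A$. There are only $O_t(1)$ possibilities for $Z_A$, so the coefficients can be bounded in absolute value by an integer $c_4$. Add $c_4$ copies of every $u$-clique in every $A\in\mathcal D$. This gives a $u$-decomposition of $t!\,Z+c_5K^s$, where $c_5=c_4(2t)!\binom{2t-s}{u-s}$.

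What remains of $t!\,G_2$ is
$$(t!\,\mu'-c_5)K^s+t!\,H'.$$
It is $u$-divisible, being the difference of two $u$-divisible functions. Choose $m(t)$ so that $\mu\ge m$ implies $t!\,\mu'>c_5$. Lemma 5 then completes the decomposition. ∎

## 4. Exact packings and coverings

Put $\sigma=1$ for packings and $\sigma=-1$ for coverings. Let $m$ be as in Proposition 7.

**Proposition 8.** Fix $k>t$ and $b$, and let $n$ be large. Let $N_0,\dots,N_t$ be integers with $N_t=1$, and put
$$\rho_i=\sigma\big((n-i)N_{i+1}-(k-i)N_i\big).$$
Suppose that $0\le\rho_i\le b$ for all $i$ and that $(\rho_0,\dots,\rho_{t-1})$ is $m$-good. If $\sigma=1$, suppose also that $\rho_{t-1}>0$. Then there is a packing (if $\sigma=1$) or a covering (if $\sigma=-1$) with exactly $N_0$ blocks.

*Proof.* A *ladder of height $s$* is a sequence $f_0=0,f_1,\dots,f_s$, where $f_i$ is a nonnegative $i$-function and
$$\partial f_{i+1}=\rho_iK^i+(k-i)f_i\qquad(0\le i<s).\tag{5}$$
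Since $\max f_i\le\Delta(f_i)$ for $i\ge1$, induction shows that every ladder has $\Delta(f_i)=O_{k,b}(1)$.

Put $g_i=N_iK^i-\sigma f_i$. Then (5) says that $\partial g_{i+1}=(k-i)g_i$. By (1),
$$g_s[I]=\binom{k-i}{s-i}g_i(I)\qquad(|I|=i\le s).\tag{6}$$

We build a ladder of height $t$. Begin with the zero ladder whose height is the first index $s$ with $\rho_s>0$, or $t$ if there is no such index.

Suppose that we have a ladder of height $s<t$ with $\rho_s>0$. Let $u$ be the next index with $\rho_u>0$, or $u=t$ if there is none. Extending the ladder to height $u$ means finding a nonnegative chain with base
$$G=\rho_sK^s+(k-s)f_s=\sigma\big((n-s)N_{s+1}K^s-(k-s)g_s\big).$$
This $G$ is admissible, because for $|I|=i\le s<j\le u$,
$$\sigma\,\theta_{i,j}G[I]=\binom{n-i}{j-i}N_j-\binom{k-i}{j-i}g_i(I).$$
For $j=s+1$, this identity follows from (6). To pass from $j$ to $j+1\le u$, multiply by $(k-j)/(j+1-i)$ and use $(k-j)N_j=(n-j)N_{j+1}$, which holds since $\rho_j=0$.

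There are two cases.

- If $u=s+1$, admissibility says that $G$ is $(s+1)$-divisible. Lemma 5 gives a *simple* $f_{s+1}$ with $\partial f_{s+1}=G$. (For $s=0$, choose any $\rho_0$ points.)
- If $u>s+1$, then $\rho_s\ge m$, and Proposition 7 gives the chain.

So we reach height $t$. By (6), $g_t=K^t-\sigma f_t$ is $k$-divisible and has total $\binom ktN_0$.

If $\sigma=-1$, decompose $g_t$ by Lemma 5. If $\sigma=1$, then $\rho_{t-1}>0$, so the last step was of the first kind and $f_t$ is simple. Decompose $g_t$ by (F2). In both cases the $N_0$ cliques are the required blocks. ∎

**Proof of Theorem 1(a), (b) and (d).** For (a) take $N_i=J_i$, and for (b) take $N_i=L_i$.

For (d), keep $N_{t-1}$ equal to $J_{t-1}$ or $L_{t-1}$. Choose $N_{t-2},\dots,N_0$ in turn so that $m\le\rho_i<m+k$. Then $N_0$ is within $O(n^{t-2})$ of $J$ or $L$, and Proposition 8 applies, except for packings with $r_{t-1}=0$. That case follows from (c), or from Keevash's theorem if all the remainders vanish. ∎

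**Remark 9.** Some goodness condition is necessary: if $r_s=1$ and $r_{s+1}=0$, then $D<J$ for large $n$.

Indeed, a packing of size $J$ gives a ladder, with $f_i(S)$ equal to $J_i$ minus the number of blocks containing $S$. Some $s$-set $S$ has $f_s(S)=0$, since $f_0=0$ and $\Delta(f_s)=O(1)$ for $s\geq 1$. By (5), exactly one point $x$ has $f_{s+1}(S\cup\{x\})>0$. Then some $y$ has $f_{s+2}(S\cup\{x,y\})>0$. This forces $f_{s+1}(S\cup\{y\})>0$, a contradiction. The same argument applies to coverings.

For example, $D(n,5,3)<J$ for $n\equiv9\pmod{60}$. The case $r_0=1$, $r_1=0$ must therefore be excluded from Theorem 1(i) of the arXiv version of [9].

## 5. Proof of Theorem 1(c)

Here $s\le t-2$, and $J_i=\binom{n-i}{t-i}\big/\binom{k-i}{t-i}$ for all $i>s$.

**The lower bound on $J-D$.** Let $f$ be the indicator of the $t$-sets left uncovered by a packing. Since $r_{t-1}=0$, each $(t-1)$-set has degree divisible by $k-t+1$ in $f$.

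Let $I$ be an $i$-set with $i<t$ and $f[I]>0$. Choose a $(t-1)$-set $S\supseteq I$ of positive degree. The points of $S\setminus I$, together with the points extending $S$ to an edge, give at least $k-i$ points $x\notin I$ with $f[I\cup\{x\}]>0$. Also $(t-i)f[I]=\sum_{x\notin I}f[I\cup\{x\}]$. Downward induction on $i$ now gives $f[I]\ge\binom{k-i}{t-i}$.

An $s$-set lying in $J_s$ blocks would have degree
$$\binom{n-s}{t-s}-J_s\binom{k-s}{t-s}=\frac{r_s}{k-s}\binom{k-s}{t-s}$$
in $f$. This is positive but less than $\binom{k-s}{t-s}$, which is impossible. Hence $D\le(J_s-1)\binom ns/\binom ks$.

For $s=0$, this says $J-D\ge1$. For $s\ge1$ we have $J=J_s\binom ns/\binom ks-O(n^{s-1})$, so $J-D=\Omega(n^s)$.

**The upper bound on $J-D$.** Take $\mathcal B$ and $T$ from Lemma 6. Then $T$ is simple, and $K^t-T$ has $O(n^s)$ edges and bounded $\Delta$.

For $i>s$ and $B\in\mathcal B$,
$$\binom{|B|-i}{t-i}\equiv\binom{n-i}{t-i}\equiv0\pmod{\tbinom{k-i}{t-i}}.$$
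Together with property 3 of Lemma 6, this shows that $T$ is $k$-divisible. By (F2), $D\ge\binom nt/\binom kt-O(n^s)\ge J-O(n^s)$. ∎

## 6. Proof of Theorem 2

We treat the $r_i$. The same estimates hold for the $\bar r_i$, with a change of sign.

Put $P_i=\prod_{j=i}^{t-1}(k-j)$. We claim that along any progression $n=n_1+P_ix$:

- the remainders $r_i,\dots,r_{t-1}$ are constant;
- $J_i$ is a polynomial in $\mathbb Z[x]$ of degree $t-i$, with leading coefficient $P_i^{t-i-1}$.

This is clear for $i=t$. Assume it for $i+1$. Along $n=n_1+P_{i+1}y$, the polynomial $\Phi(y)=(n-i)J_{i+1}$ has integer coefficients, degree $t-i$ and leading coefficient $P_{i+1}^{t-i-1}$. Moreover,
$$r_i\equiv\Phi(y)\pmod{k-i}.$$
Substituting $y=(k-i)x$ proves the claim for $i$.

Now choose $n$ uniformly modulo $P=P_0$. Condition on $n$ modulo $P_{i+1}$, which fixes all the later remainders. Then $y$ is uniform modulo $k-i$. Since $P_{i+1}\equiv\pm(t-1-i)!\pmod{k-i}$, the gcd of $k-i$ and the leading coefficient of $\Phi$ divides $(t!)^t$.

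Konyagin [13] proved that a polynomial of degree $e$ has $O_e(a^{1-1/e})$ roots modulo $a$, provided that its coefficients and $a$ have no common factor. Applying this after dividing out a bounded common factor gives the first bound below. The second follows by counting roots modulo each prime $p>t$ dividing $k-i$. For every $\rho$,
$$\Pr(r_i=\rho\mid n\bmod P_{i+1})\le\min\Big\{O_t\big(k^{-1/(t-i)}\big),\ \prod_{p\mid k-i}\frac tp\Big\}.\tag{7}$$

A sequence that is not $m$-good has $r_{s+1}=0$ and $1\le r_s<m$ for some $s$. By the first bound in (7), this has probability $O_t(k^{-2/t})$. Also $\Pr(r_{t-1}=0)=1/(k-t+1)$. So Theorem 1(a) and (b) give the first assertion.

For a set of $k$ of density one, none of $k,\dots,k-t+1$ has a square divisor exceeding $\log k$. For these $k$ the product in (7) is $k^{-1+o(1)}$, so goodness fails with probability at most $k^{-2+o(1)}$. This gives the upper bounds on $\delta$ and $\bar\delta$.

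Finally, Theorem 1(c) and (7) give
$$\delta(k)\ge\Pr(r_{t-1}=0,\ r_{t-2}\ne0)=\frac{1-O_t(k^{-1/2})}{k-t+1}.\qquad∎$$

## 7. Proof of Theorem 3

Two words of weight $k$ are at distance at least $2(k-t+1)$ if and only if no nonnegative integer vector of weight $t$ lies coordinatewise below both. Call a word *pointed* if it has one entry $2$ and $k-2$ entries $1$.

### Upper bound

Since $t\ge4$, a word that is neither binary nor pointed lies above a vector of weight $t$ with support of size at most $t-2$. So a code has $O(n^{t-2})$ such words.

Suppose that it has $\alpha$ binary words and $\beta$ pointed words. Count the binary vectors of weight $t$, and then those with a single entry $2$. This gives
$$\alpha\binom kt+\beta\binom{k-1}t\le\binom nt,\qquad \beta\binom{k-2}{t-2}\le(t-1)\binom n{t-1}.$$
Hence
$$(\alpha+\beta)\binom kt\le\binom nt+\beta\binom{k-1}{t-1}\le\binom nt+(k-1)\binom n{t-1}.$$

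### Lower bound

Put $a=k-t+1$. In the first two steps the ground set is $[v]$, with $v\to\infty$.

**Step 1: pointed words with the right residues.** Let $\rho\in[0,a)$ satisfy $\rho\equiv-v\pmod a$. For each $(t-1)$-set $S$, choose independently $z_S\in\{\rho,\rho+a\}$ with mean $a-1$.

Define an auxiliary hypergraph as follows. Over each $S$ there are $t-1$ vertices $(x,S)$ with $x\in S$, and $z_S$ further vertices called *slots*. Consider a pointed word with support $Q$ and with its $2$ at $x$. It gives an edge for each choice of one slot over every $(t-1)$-subset of $Q\setminus\{x\}$. The edge consists of those slots and of all $(x,S)$ with $x\in S\subseteq Q$.

Every vertex, of either kind, has expected degree
$$\nu=\binom{v-t+1}{k-t}(a-1)^{\binom{k-2}{t-1}}.$$
For a slot, the $k-t=a-1$ choices of $x$ replace one choice of slot.

Changing $z_{S'}$ with $|S'\setminus S|=j\geq1$ changes the degree of a vertex over $S$ by $O(\nu v^{-j})$. There are $O(v^j)$ such sets $S'$. By the bounded differences inequality, with high probability all degrees are $(1+o(1))\nu$. Fix such an outcome.

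Keep each edge independently with probability $\sqrt v/\nu$. By Chernoff's bound, with high probability all degrees become $(1+o(1))\sqrt v$. Now delete every kept edge whose set $Q$ shares at least $t$ points with that of another kept edge. Each edge originally had $O(\nu/v)$ such conflicts, so with high probability only a fraction $o(1)$ is deleted. The remaining codegrees are at most $1$, since distinct vertices of an edge lie over distinct $(t-1)$-sets.

A hypergraph of fixed uniformity with $e$ edges, maximum degree $\Delta$ and codegrees $o(\Delta)$ has a matching of size at least $(1-o(1))e/\Delta$ [14, 11]. So there is a matching covering all but $o(v^{t-1})$ vertices. Its words form a code $\mathcal Y_v$ of the required distance, with
$$|\mathcal Y_v|\binom{k-1}{t-1}=(k-1-o(1))\binom v{t-1}.$$

Let $X_v$ be the simple $t$-function $\sum K_Q^t$, summed over the supports of these words. Call $S$ *full* if all the vertices over it are covered. All but $o(v^{t-1})$ sets $S$ are full, and for them
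$$(K^t-X_v)[S]=v-t+1-(a-1)(t-1+z_S)\equiv v+z_S\equiv0\pmod a.\tag{8}$$

**Step 2: an integer correction.** We find $H_v\ge0$ with $H_v[\emptyset]=o(v^{t-1})$ such that $K^t-X_v+H_v$ is $k$-divisible.

Fix a $k$-set $U$. Starting from $K^t-X_v$, we subtract integer multiples of $k$-cliques, which preserves (8). First cancel each $t$-set $e$ disjoint from $U$, using a clique $e\cup U'$ with $U'\subseteq U$.

Next let $S$ be full and disjoint from $U$. The current values on the sets $S\cup\{x\}$, for $x\in U$, have sum divisible by $a$. By (F1), they can be cancelled using cliques $S\cup U'$ with $U'\subseteq U$ and $|U'|=a$. The only other $t$-sets affected have at least two points in $U$.

After doing this for every such $S$, we are left with a function $Z$ supported on $o(v^{t-1})$ sets. Let $H_v$ be $-Z$ reduced modulo $k!$ into $[0,k!)$.

**Step 3: assembly.** Fix $\varepsilon>0$. Take $\mathcal B$ and $T$ from Lemma 6, with $s=t-1$ and $v_0$ large in terms of $\varepsilon$. Then $T$ is $k$-divisible.

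Place a copy of $(\mathcal Y_{|B|},X_{|B|},H_{|B|})$ on each $B\in\mathcal B$. Let $\mathcal Y$ be the union of the codes, and let $X$ and $H$ be the sums of the functions. Distinct members of $\mathcal B$ share at most $t-2$ points. Hence $\mathcal Y$ is a code of the required distance, $X$ is simple, and $\Delta(X+H)=O_\varepsilon(1)$.

The function $K^t-X+H$ is $k$-divisible, being the sum of $T$ and the functions from Step 2. Since $\sum_B\binom{|B|}{t-1}=\binom n{t-1}$, we also have
$$H[\emptyset]\le\varepsilon\binom n{t-1},\qquad|\mathcal Y|\binom{k-1}{t-1}\ge(k-1-\varepsilon)\binom n{t-1}.$$

Take $R$ from Lemma 4, with $\ell=k$. Then $K^t-X-R$ is simple and $k$-divisible, so it has a $k$-decomposition by (F2). Add the cliques to $\mathcal Y$ as binary words. The resulting code $\mathcal C$ satisfies
$$|\mathcal C|\binom kt=\binom nt+|\mathcal Y|\binom{k-1}{t-1}-R[\emptyset]\ge\binom nt+\Big(k-1-\varepsilon-\varepsilon\binom kt\Big)\binom n{t-1}.$$
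Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 8. What remains open

We have not found exact values when a nonzero remainder smaller than $m(t)$ is followed by a zero, nor the constants in Theorem 1(c). We made no attempt to estimate $m(t)$ or $n_0$. Theorem 3 is asymptotic rather than exact. It excludes $t=3$, where words with several entries $2$ also contribute to the second-order term.

## References

1. J. Bao and L. Ji, The completion determination of optimal (3,4)-packings, *Des. Codes Cryptogr.* 77 (2015).
2. Y. Caro and R. Yuster, Packing graphs: the packing problem solved, *Electron. J. Combin.* 4 (1997); Covering graphs: the covering problem solved, *J. Combin. Theory Ser. A* 83 (1998).
3. Y. M. Chee, C. J. Colbourn, A. C. H. Ling and R. M. Wilson, Covering and packing for pairs, *J. Combin. Theory Ser. A* 120 (2013).
4. T. Chen, Y. Ma and X. Zhang, Optimal codes with small constant weight in $\ell_1$-metric, arXiv:2003.00483.
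5. M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, preprint (2024).
6. S. Glock, D. Kühn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, *Mem. Amer. Math. Soc.* 284 (2023); arXiv:1611.06827, incorporating arXiv:1706.01800.
7. J. E. Graver and W. B. Jurkat, The module structure of integral designs, *J. Combin. Theory Ser. A* 15 (1973).
8. D. Horsley, Generalising Fisher's inequality to coverings and packings, arXiv:1409.0485.
9. R. Javadi, E. Poorhadi and F. Fallah, On the packing for triples, arXiv:1905.10807.
10. S. M. Johnson, A new upper bound for error-correcting codes, *IRE Trans. Inform. Theory* 8 (1962).
11. J. Kahn, Asymptotically good list-colorings, *J. Combin. Theory Ser. A* 73 (1996).
12. P. Keevash, The existence of designs, arXiv:1401.3665.
13. S. V. Konyagin, On the number of solutions of an $n$th degree congruence with one unknown, *Mat. Sb.* 109 (1979).
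14. N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, *J. Combin. Theory Ser. A* 51 (1989).
15. V. Rödl, On a packing and covering problem, *European J. Combin.* 6 (1985).
16. J. Schönheim, On coverings, *Pacific J. Math.* 14 (1964).
17. X. Wei, T. Chen and X. Zhang, Optimal ternary codes with weight $w$ and distance $2w-2$ in $\ell_1$-metric, arXiv:2011.04932.
18. R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, *Utilitas Math.* 4 (1973).
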